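\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\codim}{codim}

\title{Exponential bounds for nonlinear three-term patterns in low characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a nonlinear version of the cap set theorem. For every prime $p$ there is $\gamma>0$ with the following property. If $P_1,P_2:\F_p^n\to\F_p^n$ are any linear map and any quadratic map with $P_2(0)=0$, and $A\subseteq\F_p^n$ contains no pattern $\{x,x+P_1(y),x+P_2(y)\}$ with $y\ne0$, then
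\[
|A|\le 4p^{(1-\gamma)n}.
\]
No equidistribution hypothesis is needed. We deduce a power saving for the nonlinear Roth configuration $\{x,x+y,x+y^2\}$ in every quotient ring $\F_p[t]/Q\F_p[t]$, however $Q$ factors. For $p\ge5$ we also obtain exponentially small density for sets in $\F_p^n$ lacking this configuration when squares are taken coordinatewise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

This paper establishes power saving bounds for nonlinear three-term patterns in settings where the patterns are not equidistributed. Our starting point is a theorem of Ackelsberg and Bergelson, which carries the work of Bourgain and Chang \cite{BC} and Peluse \cite{P} over to fields of fixed characteristic. We call a pattern \emph{nontrivial} if its points are distinct.

\begin{thm}[\cite{AB}]\label{thm:AB}
Let $\{P_1,\dots,P_m\}\subseteq(\F_p[t])[y]$ be good for irrational equidistribution. There is $\gamma>0$ such that, for $q=p^k$, every $A\subseteq\F_q$ with no nontrivial pattern $\{x,x+P_1(y),\dots,x+P_m(y)\}$ satisfies $|A|\ll_{P_1,\dots,P_m}q^{1-\gamma}$.
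\end{thm}

The hypothesis says that $\sum_i\alpha_iP_i$ is well distributed modulo $\F_p[t]$ whenever the $\alpha_i\in\F_p((t^{-1}))$ are not all rational. Theorem \ref{thm:AB} is proved by showing that every dense set contains about as many patterns as a random set does. In the following three situations that asymptotic is false.

First, the polynomials may fail to equidistribute. The values of $y^p-y$, for instance, lie in a proper subgroup of $\F_q$.

Second, one may replace $\F_q$ by the ring $\F_p[t]_Q=\F_p[t]/Q\F_p[t]$, which has $|Q|=p^{\deg Q}$ elements. Small prime factors of $Q$ bias the count. Accordingly, the estimates discussed in \cite{AB} for these rings save a power of the \emph{least prime factor} of $Q$; see \cite{BB} for results of that kind in other finite rings. If $Q$ is the product of all monic irreducibles up to a given degree, then even the largest residue field has only $O(\log|Q|)$ elements. Such moduli exhibit the local obstructions that occur in the integers. There, a power saving for $\{x,x+y^2\}$ was announced only recently \cite{O}, and we know of none for $\{x,x+y,x+y^2\}$ (see \cite{PP} for a polylogarithmic bound).

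Third, one may work in the ring $\F_p^n$ with coordinatewise multiplication. Burgin, Fragkos, Kruzel, Lacey and Stokolosa \cite{BFKLS} recently studied polynomial progressions in this setting. For $\{x,x+y,x+y^2\}$ they record the density bound $O((\log\log\log n)^{-c})$, deduced from an inverse theorem of Bhangale, Khot, Liu and Minzer \cite{BKLM}.

For some patterns, the polynomial method of Croot, Lev and Pach \cite{CLP} gives power savings without any asymptotic count. Ellenberg and Gijswijt \cite{EG} used it for $\{x,x+y,x+2y\}$. Green \cite{G} and Li and Sauermann \cite{LS} used it for two-term patterns $\{x,x+P(y)\}$, and Bienvenu \cite{B} for nonlinear equations in many variables. However, for a system of $n$ quadratic equations in $k$ unknowns from $\F_p^n$, the usual degree count needs $k\ge5$. The nonlinear Roth configuration is such a system with $k=3$.

\subsection{Main results}

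\begin{defn}
A map between finite-dimensional vector spaces over $\F_p$ is \emph{quadratic} if its coordinates are polynomials of degree at most $2$.
\end{defn}

Throughout the paper, $\log$ is the natural logarithm and
\[
\gamma_p=\frac{1}{20000\,p^2\log p}.
\]

\begin{thm}\label{thm:main}
Let $G$ and $V$ be finite-dimensional vector spaces over $\F_p$ with
\[
\dim V\ge\Big(1-\frac1{50p}\Big)\dim G.
\]
Let $P_1:V\to G$ be linear, and let $P_2:V\to G$ be quadratic with $P_2(0)=0$. If $A\subseteq G$ and $|A|>4|G|^{1-\gamma_p}$, then there are $x\in G$ and $y\in V\setminus\{0\}$ with
\[
x,\quad x+P_1(y),\quad x+P_2(y)\in A.
\]
\end{thm}

Taking $V=G$, $P_1(y)=y$ and $P_2(y)=2y$ gives the cap set theorem, with a weaker exponent. The theorem applies equally to $\{x,x+y,x+y^2\}$ in any finite $\F_p$-algebra, commutative or not. It guarantees only that $y\ne0$, and we now turn to consequences in which the three points are distinct.

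A polynomial in $(\F_p[t])[y]$ is \emph{additive} if it is a combination of the monomials $y^{p^i}$. In the terminology of \cite{AB}, it has \emph{derivational degree at most $2$} if it is a combination of $1$ and the monomials $y^{p^i}$ and $y^{p^i+p^j}$.

\begin{cor}\label{cor:squarefree}
Let $P_1,P_2\in(\F_p[t])[y]$ be distinct nonzero polynomials with zero constant term. Suppose $P_1$ is additive and $P_2$ has derivational degree at most $2$. For every squarefree monic $Q$, every $A\subseteq\F_p[t]_Q$ with no nontrivial pattern $\{x,x+P_1(y),x+P_2(y)\}$ satisfies
\[
|A|\ll_{p,P_1,P_2}|Q|^{1-\gamma_p}.
\]
\end{cor}

For these pairs, Corollary \ref{cor:squarefree} removes the equidistribution hypothesis from Theorem \ref{thm:AB}, allows composite moduli, and gives an exponent independent of the polynomials. For the nonlinear Roth configuration we can treat every modulus.

\begin{thm}\label{thm:rings}
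For every monic $Q\in\F_p[t]$, every $A\subseteq\F_p[t]_Q$ with no nontrivial pattern $\{x,x+y,x+y^2\}$ satisfies
\[
|A|\ll_p|Q|^{1-\gamma_p/20}.
\]
\end{thm}

In the coordinatewise setting we obtain a rate of decay independent of $p$, and we may restrict the digits of $y$.

\begin{thm}\label{thm:digits}
Let $p\ge5$ and $0\in Y\subseteq\F_p$. Suppose that either $Y=\F_p\setminus\{1\}$ or $|Y|\ge 5p/6+1$. If $A\subseteq\F_p^n$ contains no pattern $\{x,x+y,x+y^2\}$ with $y\in Y^n\setminus\{0\}$, where $y^2=(y_1^2,\dots,y_n^2)$, then
\[
|A|\le 3e^{-n/10^6}p^n.
\]
\end{thm}

When $1\notin Y$, every such pattern is nontrivial. So for $p\ge5$, sets in $\F_p^n$ with no nontrivial pattern $\{x,x+y,x+y^2\}$ have exponentially small density.

\begin{rem}
(1) These bounds have the right shape. A ring of size $N$ has at most $N^2$ of the patterns above. Keeping each element with probability $N^{-1/2}/2$ and deleting a point from each surviving nontrivial pattern leaves, on average, at least $\frac38N^{1/2}$ elements.

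(2) We have not optimized the constants. For $\{x,x+y,x+y^2\}$ in a field of odd characteristic, analytic methods give far better exponents; see \cite{L}. The bound in \cite{BFKLS} holds for digit sets as small as $\{0,2\}$, which Theorem \ref{thm:digits} does not cover.

(3) We do not obtain a power saving in $\Z$, or in the ring $\F_p[t]$ itself for odd $p$. In the latter case $y$ ranges over a space of only half the dimension of the space containing $y^2$, so Theorem \ref{thm:main} does not apply. Our argument also does not reach longer patterns or higher derivational degrees.
\end{rem}

\subsection{Proof strategy}

We use Tao's slice rank lemma \cite{T} in the following dual form; compare \cite{ST}. Write $\F_p^G$ for the space of functions $G\to\F_p$.

\begin{prop}\label{prop:criterion}
Let $G$ be a finite set, let $A\subseteq G$, and let $\Lambda$ be a trilinear form on $\F_p^G$. Suppose that
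\begin{enumerate}[(i)]
\item for some $\lambda\ne0$, we have $\Lambda(f_0,f_1,f_2)=\lambda\sum_xf_0(x)f_1(x)f_2(x)$ whenever $f_0,f_1,f_2$ are supported on $A$, and
\item $\Lambda$ vanishes on $U_0\times U_1\times U_2$, where $U_0,U_1,U_2$ are subspaces of $\F_p^G$.
\end{enumerate}
Then $|A|\le\codim U_0+\codim U_1+\codim U_2$.
\end{prop}

If $A$ has no patterns, the pattern-counting form satisfies (i). The difficulty is to achieve (ii) with subspaces of small codimension.

Suppose $\dim V=\dim G=n$, and put $D=(p-1)n$. The polynomials of degree slightly above $D/2$ form a subspace of exponentially small relative codimension. Give the coordinates of $x$ weight $2$ and those of $y$ weight $1$. If $f_0,f_1,f_2$ have degree about $D/2$, then $f_0(x)f_1(x+P_1(y))f_2(x+P_2(y))$ has weighted degree about $3D$. Its sum over $x$ and $y$ is forced to vanish only when the weighted degree is below $3D$. Thus the weighted degree count just fails.

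The new step is to exploit how narrowly it fails. Because $P_1$ is linear, each factor of $y$ taken from $f_1$ wastes a unit of weight. So a monomial of $f_0(x)f_1(x+P_1(y))$ can contribute only if it has almost full degree in $x$ and very low degree in $y$. There are exponentially fewer than $p^n$ such monomials, and we cancel each of them by one linear condition on $f_2$.

Section \ref{sec:criterion} contains the proof of Proposition \ref{prop:criterion} and the monomial counts that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:rings} treats quotient rings, where nilpotent elements require a second argument. Theorem \ref{thm:digits} is proved in Section \ref{sec:digits}.

\section{A vanishing criterion for trilinear forms}\label{sec:criterion}

\subsection{Proof of the criterion}

We use the elementary fact that a bilinear form vanishing on a product of subspaces $W_0\times W_1$ has rank at most $\codim W_0+\codim W_1$.

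\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Put $c_i=\codim U_i$, and let $W_i$ consist of the elements of $U_i$ supported on $A$. Then $W_i$ has codimension at most $c_i$ in $\F_p^A$.

Restriction to some set of $\dim W_2$ points of $A$ is an isomorphism on $W_2$. Hence some $f_2\in W_2$ equals $1$ at all of these points, and its support $S$ has size at least $|A|-c_2$. By (i), the bilinear form $\Lambda(\cdot,\cdot,f_2)$ on $\F_p^A$ has rank $|S|$. By (ii), it vanishes on $W_0\times W_1$. Therefore $|A|-c_2\le|S|\le c_0+c_1$.
\end{proof}

\subsection{Counting monomials}

For $a\in\Z_{\ge0}^n$, write $x^a=\prod_ix_i^{a_i}$ and $|a|=\sum_ia_i$. The monomial $x^a$ is \emph{reduced} if every $a_i\le p-1$. The reduced monomials form a basis for the functions on $\F_p^n$, and reducing a polynomial does not increase its degree. For real $d$, let $\Pol_d(\F_p^n)$ be the span of the reduced monomials of degree at most $d$, and let $M_n(d)$ be its dimension.

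Since $\sum_{x\in\F_p}x^e=0$ for $0\le e<p-1$, every monomial, reduced or not, satisfies
\begin{equation}\label{eq:sum}
\sum_{x\in\F_p^n}x^a=0\qquad\text{if }|a|<(p-1)n.
\end{equation}
We also use Hoeffding's inequality \cite{H}. If $X_1,\dots,X_n$ are independent copies of a random variable $X$ taking values in an interval of length $L$, then for $r\ge0$,
\begin{equation}\label{eq:hoeffding}
\mathbb P\Big(\sum_iX_i\ge n\,\mathbb EX+r\Big)\le\exp\Big(-\frac{2r^2}{nL^2}\Big).
\end{equation}

\begin{lem}\label{lem:counts}
Let $n\ge1$, $D=(p-1)n$ and $r\ge0$.
\begin{enumerate}[(a)]
\item The codimension of $\Pol_{D/2+r}(\F_p^n)$ is at most $p^n\exp\big(-2r^2/((p-1)^2n)\big)$.
\item The number of reduced monomials of degree at least $D-r$ is $M_n(r)$.
\item $M_n(n/20)^2\le(3/2)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply \eqref{eq:hoeffding} with $X$ uniform on $\{0,\dots,p-1\}$. For (b), replace each $a_i$ by $p-1-a_i$. For (c), note that for $0<z<1$,
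\[
M_n(d)\le\sum_{a\in\Z_{\ge0}^n}z^{|a|-d}=z^{-d}(1-z)^{-n}.
\]
Take $z=1/21$ and use $21^{1/10}(21/20)^2<3/2$.
\end{proof}

\section{The exponential bound for quadratic maps}\label{sec:main}

The following estimate is the core of the paper.

\begin{prop}\label{prop:core}
Let $1\le m\le n$. Let $P_1:\F_p^m\to\F_p^n$ be linear and $P_2:\F_p^m\to\F_p^n$ quadratic, and define
\[
\Lambda(f_0,f_1,f_2)=\sum_{x\in\F_p^n}\sum_{y\in\F_p^m}f_0(x)f_1(x+P_1(y))f_2(x+P_2(y)).
\]
Given $r\ge0$, put
\[
D=(p-1)n,\qquad E=(p-1)m,\qquad s=D-E+6r,\qquad U=\Pol_{D/2+r}(\F_p^n).
\]
There is a subspace $U'\subseteq U$ with $\dim U-\dim U'\le M_n(s)^2$ such that $\Lambda$ vanishes on $U\times U\times U'$.
\end{prop}

\begin{proof}
For each reduced monomial $x^ay^b$, define a linear functional on $U$ by
\[
\lambda_{a,b}(f)=\sum_{x,y}x^ay^bf(x+P_2(y)).
\]
Let $I$ be the set of pairs $(a,b)$ such that $\lambda_{a,b}\ne0$ and
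\begin{equation}\label{eq:first}
|a|+|b|\le D+2r.
\end{equation}
Let $U'$ be the common kernel of the functionals $\lambda_{a,b}$ with $(a,b)\in I$.

Suppose $f_0,f_1\in U$ and $f_2\in U'$. Since $P_1$ is linear, $f_0(x)f_1(x+P_1(y))$ has degree at most $D+2r$. It is therefore a linear combination of reduced monomials $x^ay^b$ satisfying \eqref{eq:first}. For each of these, $\lambda_{a,b}(f_2)=0$, because either $\lambda_{a,b}$ is the zero functional or $(a,b)\in I$. Hence $\Lambda(f_0,f_1,f_2)=0$.

It remains to show that $|I|\le M_n(s)^2$. Fix $(a,b)\in I$, and choose $f\in U$ with $\lambda_{a,b}(f)\ne0$. Give each $x_i$ weight $2$ and each $y_j$ weight $1$. Every coordinate of $x+P_2(y)$ has weighted degree at most $2$. So, on formal expansion, $x^ay^bf(x+P_2(y))$ has weighted degree at most
\[
2|a|+|b|+D+2r.
\]
Some monomial in this expansion has nonzero sum over $x$ and $y$. By \eqref{eq:sum}, that monomial has degree at least $D$ in $x$ and at least $E$ in $y$, so its weighted degree is at least $2D+E$. Thus
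\begin{equation}\label{eq:second}
2|a|+|b|\ge D+E-2r.
\end{equation}
Subtracting \eqref{eq:first} from \eqref{eq:second}, and then using \eqref{eq:first} again, we get
\[
|a|\ge E-4r\ge D-s\qquad\text{and}\qquad |b|\le D+2r-|a|\le s.
\]
By Lemma \ref{lem:counts}(b), there are at most $M_n(s)$ choices for $a$. There are at most $M_m(s)\le M_n(s)$ choices for $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $G=\F_p^n$ with $n\ge1$. After passing to a subspace of $V$ if necessary, we may also assume that $V=\F_p^m$ with $(1-\frac1{50p})n\le m\le n$.

Suppose $A$ contains no pattern with $y\ne0$. If $f_0,f_1,f_2$ are supported on $A$, then only $y=0$ contributes to the form $\Lambda$ of Proposition \ref{prop:core}. Since $P_1(0)=P_2(0)=0$, condition (i) of Proposition \ref{prop:criterion} holds with $\lambda=1$.

Apply Proposition \ref{prop:core} with $r=n/200$. Then
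\[
s=(p-1)(n-m)+6r\le\frac n{50}+\frac{3n}{100}=\frac n{20}.
\]
Proposition \ref{prop:criterion} and Lemma \ref{lem:counts} now give
\[
|A|\le3\codim U+M_n(s)^2
\le3p^n\exp\Big(-\frac n{20000p^2}\Big)+\Big(\frac32\Big)^n
\le4p^{(1-\gamma_p)n}.\qedhere
\]
\end{proof}

\section{Power saving in quotient rings}\label{sec:rings}

In this section $R=\F_p[t]_Q$ and $n=\deg Q$. By adjusting implied constants, we may always assume that $n$ is large.

\subsection{Squarefree moduli}

When $Q$ is squarefree, few values of $y$ give a trivial pattern, and we can avoid all of them by passing to a subspace.

\begin{proof}[Proof of Corollary \ref{cor:squarefree}]
The Frobenius map on $R$ is $\F_p$-linear and multiplication is bilinear. Hence $P_1$ induces a linear map on $R$, and $P_2$ induces a quadratic map.

Let $Z$ be the set of $y\in R$ at which at least one of $P_1$, $P_2$ and $P_2-P_1$ vanishes. Let $\omega$ be the number of monic irreducible factors of $Q$. A polynomial of degree $d\ge1$ with leading coefficient $\ell\in\F_p[t]\setminus\{0\}$ has at most $d$ roots modulo an irreducible $\pi\nmid\ell$, and at most $|\pi|$ roots modulo an irreducible $\pi\mid\ell$. By the Chinese remainder theorem, it has at most $|\ell|d^{\omega}$ roots in $R$. For every $j\ge1$ there are at most $p^j$ monic polynomials of degree less than $j$, so $\omega\le p^j+n/j$. It follows that $\omega=o(n)$, and that $|Z|\le p^{o(n)}$ uniformly in $Q$.

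Put $k=\lfloor n/(50p)\rfloor$. For large $n$ we have $|Z|<p^k$. A uniformly random linear map $R\to\F_p^k$ annihilates a given nonzero element with probability $p^{-k}$. So some such map has a kernel $V$ disjoint from $Z\setminus\{0\}$, and $\dim V\ge n-k$.

If $|A|>4|Q|^{1-\gamma_p}$, then Theorem \ref{thm:main} gives a pattern in $A$ with $y\in V\setminus\{0\}$. Since $y\notin Z$, the pattern is nontrivial.
\end{proof}

\subsection{A skew configuration}

If $Q$ has many repeated factors, the equation $y^2=0$ has too many solutions for the preceding argument. In that case we use nilpotents to reduce to a configuration in which one point has a free coordinate. The next lemma combines the method of Green \cite{G} with the type of configuration treated by Pohoata and Zakharov \cite{PZ}.

\begin{lem}\label{lem:skew}
Let $V=\F_p^m$ and $W=\F_p^k$, where $1\le k\le9m$. Let $\Psi:V\to W$ be quadratic with $\Psi(0)=0$. If $B\subseteq V\times W$ has density $\beta>4e^{-m/648}$, then $B$ contains points
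\[
(v_0,w),\qquad(v_0,w+\Psi(v)),\qquad(v_0+v,w')
\]
with $v\ne0$.
\end{lem}

\begin{proof}
Suppose not. Put $E=(p-1)m$, $K=(p-1)k$ and $r=E/12$. Write $B_v=\{w:(v,w)\in B\}$, and let $S$ be the set of $v$ with $|B_v|\ge\beta|W|/2$. Then
\[
|S|\ge\beta|V|/2>e^{-m/72}|V|.
\]
By Lemma \ref{lem:counts}(a), $|S|$ exceeds the codimension of $\Pol_{E/2+r}(V)$. So this space contains a nonzero function $F$ supported on $S$. Fix $v_0$ with $F(v_0)\ne0$, and define a bilinear form on $\F_p^W$ by
\[
\Gamma(f,g)=\sum_{v\in V}F(v_0+v)\sum_{w\in W}f(w)g(w+\Psi(v)).
\]

If $F(v_0+v)\ne0$, then $B_{v_0+v}$ is nonempty. Hence, when $f$ and $g$ are supported on $B_{v_0}$, our assumption implies that only $v=0$ contributes. In that case $\Gamma(f,g)=F(v_0)\sum_wf(w)g(w)$, so $\Gamma$ has rank at least $|B_{v_0}|$.

Now let $f,g\in\Pol_{K/2+r}(W)$. The polynomial $f(w)g(w+z)$ has degree at most $K+2r$. By \eqref{eq:sum}, its sum over $w$ has degree at most $2r$ in $z$. The function of $v$ summed in $\Gamma(f,g)$ therefore has degree at most $E/2+r+4r<E$, and $\Gamma(f,g)=0$ by \eqref{eq:sum}. Using Lemma \ref{lem:counts}(a) again, we obtain
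\[
\frac{\beta|W|}2\le|B_{v_0}|\le2\codim\Pol_{K/2+r}(W)
\le2|W|e^{-m^2/(72k)}\le2|W|e^{-m/648}.
\]
This contradicts the hypothesis on $\beta$.
\end{proof}

\subsection{Arbitrary moduli}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
Let $\alpha=|A|/|Q|$. Factor $Q=\prod_\pi\pi^{e_\pi}$ into powers of distinct monic irreducibles. Put $Q_0=\prod_\pi\pi$ and $n_0=\deg Q_0$.

Suppose first that $n_0\ge n/20$. Choose $j$ with $p^j\ge n$. The map $x\mapsto x^{p^j}$ is a ring endomorphism of $R$ with kernel $Q_0R$. Its image is therefore a subring $R_0$ isomorphic to $\F_p[t]_{Q_0}$. For some $z\in R$, the set $(A-z)\cap R_0$ has density at least $\alpha$ in $R_0$, and this set contains no nontrivial pattern. Corollary \ref{cor:squarefree} gives
\[
\alpha\ll_p|Q_0|^{-\gamma_p}\le|Q|^{-\gamma_p/20}.
\]

Suppose instead that $n_0<n/20$. Put $g=\prod_\pi\pi^{\lceil e_\pi/3\rceil}$. Then $g^3=0$ in $R$, and
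\[
\deg g\le\frac{n+2n_0}3<\frac{11n}{30}.
\]
Let $m=\lfloor n/8\rfloor$, and consider the subspaces
\[
V=\{gh\bmod Q:\ h\in\F_p[t],\ \deg h<m\}\qquad\text{and}\qquad\bb=g^2R.
\]
For nonzero $h$ of degree less than $m$, we have $\deg(gh)^2<11n/15+n/4<n$. Hence $\dim V=m$, and $v^2\ne0$ for every nonzero $v\in V$. On the other hand, $g^3=0$ gives
\begin{equation}\label{eq:square}
(v+w)^2=v^2\in\bb\qquad(v\in V,\ w\in\bb).
\end{equation}
In particular, elements of $\bb$ square to zero, so $V\cap\bb=\{0\}$. For large $n$ we also have $1\le\dim\bb\le n\le9m$.

Choose $z\in R$ such that
\[
B=\{(v,w)\in V\times\bb:z+v+w\in A\}
\]
has density at least $\alpha$. If $\alpha>4e^{-m/648}$, then Lemma \ref{lem:skew}, with $\Psi(v)=v^2$, gives points $(v_0,w)$, $(v_0,w+v^2)$ and $(v_0+v,w')$ of $B$ with $v\ne0$. Put
\[
x=z+v_0+w\qquad\text{and}\qquad y=v+w'-w.
\]
By \eqref{eq:square}, $y^2=v^2$, so $x$, $x+y$ and $x+y^2$ all lie in $A$. These points are distinct, since $y^2\in\bb\setminus\{0\}$ and $y\notin\bb$. This is a contradiction. Therefore
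\[
\alpha\le4e^{-m/648}\le4e^{-n/5832}\le4|Q|^{-\gamma_p/20}.\qedhere
\]
\end{proof}

\section{Patterns with restricted digits}\label{sec:digits}

In the coordinatewise setting the counting form is a tensor power, so we can assign weights to exponents one coordinate at a time, as in \cite{ST,BCCGNSU}. The new ingredient is a concave weight on the exponents of $f_2$, which combines two different degree inequalities.

Let $s=|Y|-1$, $h=\lceil s/2\rceil$ and $\ell=\lfloor s/2\rfloor$. Define
\[
\mu(y)=\prod_{y'\in Y\setminus\{y\}}(y-y')^{-1}\quad(y\in Y),
\qquad
\rho(c)=c-h-\max(\ell-c,0)\quad(0\le c\le p-1).
\]
By Lagrange interpolation, $\sum_{y\in Y}\mu(y)y^e$ is the coefficient of $X^s$ in the polynomial of degree at most $s$ that agrees with $X^e$ on $Y$. Hence
\begin{equation}\label{eq:moments}
\sum_{y\in Y}\mu(y)y^e=0\qquad(0\le e<s).
\end{equation}

\begin{lem}\label{lem:support}
Let $0\le a,b,c\le p-1$. If
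\[
\sum_{x\in\F_p}\sum_{y\in Y}\mu(y)\,x^a(x+y)^b(x+y^2)^c\ne0,
\]
then $a+b+\rho(c)\ge p-1$.
\end{lem}

\begin{proof}
The product $x^a(x+y)^b(x+y^2)^c$ is a combination of the monomials $x^{a+b+c-j-k}y^{j+2k}$ with $0\le j\le b$ and $0\le k\le c$. By \eqref{eq:sum} and \eqref{eq:moments}, some such pair $(j,k)$ satisfies
\[
a+b+c-j-k\ge p-1\qquad\text{and}\qquad j+2k\ge s.
\]
The second inequality gives both $j+k\ge h$ and $j+k\ge s-c$. Since $s=h+\ell$, it follows that $j+k\ge h+\max(\ell-c,0)$. Substituting this into the first inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
The mean of $\rho$ on $\{0,\dots,p-1\}$ is $-\Delta$, where
\[
\Delta=h+\frac{\ell(\ell+1)}{2p}-\frac{p-1}2.
\]
If $Y=\F_p\setminus\{1\}$, then $h=(p-1)/2$ and $\ell=(p-3)/2$, so
\[
\Delta=\frac{(p-1)(p-3)}{8p}\ge\frac{p-1}{20}.
\]
If $s\ge5p/6$, then
\[
\Delta\ge\frac s2+\frac{s^2-1}{8p}-\frac{p-1}2
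\ge\Big(\frac5{12}+\frac{25}{288}-\frac12\Big)p=\frac p{288}.
\]
In both cases $\Delta\ge(p-1)/288$.

Define
\[
\Lambda(f_0,f_1,f_2)=\sum_{x\in\F_p^n}\sum_{y\in Y^n}
\Big(\prod_{i=1}^n\mu(y_i)\Big)f_0(x)f_1(x+y)f_2(x+y^2).
\]
By the hypothesis on $A$, condition (i) of Proposition \ref{prop:criterion} holds with $\lambda=\mu(0)^n\ne0$.

Put $D=(p-1)n$ and $U_0=U_1=\Pol_{D/2+\Delta n/3}(\F_p^n)$. Let $U_2$ be the span of the reduced monomials $x^c$ with $\sum_i\rho(c_i)<-2\Delta n/3$. Reduced monomials $x^a\in U_0$, $x^b\in U_1$ and $x^c\in U_2$ satisfy
\[
\sum_{i=1}^n\big(a_i+b_i+\rho(c_i)\big)<D,
\]
so $a_i+b_i+\rho(c_i)<p-1$ for some $i$. Now $\Lambda(x^a,x^b,x^c)$ is the product over the coordinates of the sums in Lemma \ref{lem:support}, and the $i$th factor vanishes. Thus condition (ii) holds.

The values of $\rho$ lie in an interval of length $p-1+\ell\le\frac32(p-1)$. By \eqref{eq:hoeffding}, each of $U_0$, $U_1$ and $U_2$ has codimension at most
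\[
p^n\exp\Big(-\frac{8\Delta^2n}{81(p-1)^2}\Big)
\le p^n\exp\Big(-\frac{8n}{81\cdot288^2}\Big)\le e^{-n/10^6}p^n.
\]
Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\end{document}
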